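# The sharp degree threshold for integrating a polynomial over a simplex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baldoni, Berline, De Loera, Köppe and Vergne proved that exact integration over a simplex is NP-hard, using powers of the Motzkin–Straus form of a graph. We determine the degree at which these integrals become hard to approximate. For graphs with $n$ vertices and density at least $\delta$, the threshold is $\frac{\delta}{1-\delta}n$. Below it there is a fully polynomial randomized approximation scheme. Above it, approximation within $\exp(n^{1-\varepsilon})$ is NP-hard. The same threshold holds for products of bounded-degree forms with entries in $[\delta,1]$. For products of quadratic forms we locate it to within $n^{1/2+o(1)}$. Exact integration is #P-hard on both sides.

## 1. Introduction

Let $\Delta=\Delta_n=\{x\in\mathbb R^n_{\ge0}:\sum x_i=1\}$, and let $I(f)$ be the mean of $f$ over $\Delta$. Integration over any rational simplex reduces to computing $I(f)$ in barycentric coordinates. The *Motzkin–Straus form* of a graph $G$ with adjacency matrix $A_G$ is $q_G(x)=x^TA_Gx$. Its maximum on $\Delta$ is $1-1/\omega(G)$, where $\omega$ is the clique number [15].

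### Previous results

Baldoni et al. [2, Theorem 1] proved that computing $I(f)$ exactly is NP-hard, using $f=q_G^M$ with $M$ of order $n^3\log n$. They gave polynomial algorithms for fixed degree and for polynomials in a fixed number of linear forms, and they raised the question of inapproximability. Their estimates, used with larger $M$, give inapproximability when the degree is a large power of $n$. Fu [9] proved inapproximability for products of polynomials over the cube.

On the positive side, nearly log-concave functions can be integrated approximately in randomized polynomial time [1, 7]. Barvinok gave deterministic quasi-polynomial algorithms in two settings:

- Gaussian integrals of $\prod_{j\le M}(1+q_j)$, for quadratic forms with $|q_j(x)|\le0.15\|x\|^2/\max(M,n)$ [3];
- Gaussian and exponential integrals of $\exp\sum\phi_j$, where each $\phi_j$ depends on few coordinates and has a small Lipschitz constant [4].

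These are sufficient conditions for tractability. Sharp thresholds are known for discrete problems such as the hard-core model [16, 19], but I know of none for integration over a simplex.

### New results

Write a form of degree $d$ as $q(x)=\sum T_{i_1\dots i_d}x_{i_1}\cdots x_{i_d}$ with $T$ symmetric and rational. The numbers $T_{i_1\dots i_d}$ are the *entries* of $q$; they are its Bernstein coefficients. The input is a product $f=q_1\cdots q_M$, given as the list of its factors. This is a special case of the encoding in [2].

Fix an integer $r\ge2$ and a rational $\delta\in(0,1)$, and put
$$\alpha_c=\frac{\delta}{1-\delta}.$$
We consider two classes of integrands, with factors of degrees between $1$ and $r$.

- $\mathcal P$ consists of products of forms with entries in $[\delta,1]$.
- $\mathcal D$ consists of powers of one form with entries in $[0,1]$ and average entry at least $\delta$. It contains $q_G^M$ whenever $G$ has density $2|E(G)|/n^2\ge\delta$.

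An *FPRAS* computes $I(f)$ within a factor $1\pm\xi$, with probability at least $3/4$, in time polynomial in the input size and $1/\xi$. Hardness refers to Turing reductions.

**Theorem 1 (the threshold).** *Fix a rational $\alpha>0$. In either class, restrict to inputs with $\deg f\le\alpha n$.*

*(a) If $\alpha<\alpha_c$, there is an FPRAS for $I(f)$.*

*(b) If $\alpha>\alpha_c$, then for every $\varepsilon\in(0,1)$ it is NP-hard to approximate $I(f)$ within a factor $\exp(n^{1-\varepsilon})$. This holds for powers of one quadratic form, which in $\mathcal D$ can be taken to be a Motzkin–Straus form.*

For example, for graphs of density at least $1/2$, the integrals of [2] become hard to approximate as the degree passes the dimension.

**Theorem 2 (the critical window).** *Let $f$ range over products of quadratic forms with entries in $[\delta,1]$, and put $t=\max(0,\deg f-\alpha_cn)$.*

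*(a) In randomized polynomial time one can approximate $I(f)$ within a factor $(1+\xi)e^{O(t^2/n)}$. With an extra factor $e^{O(t^2/n)}$ in the running time, one can approximate it within $1\pm\xi$.*

*(b) For fixed rationals $0<\varepsilon<\ell\le1$ and $\beta>0$, approximation within $\exp(n^{\ell-\varepsilon})$ is NP-hard on inputs with $t^2/n\le\beta n^\ell$, even for powers of one form.*

So there is an FPRAS up to degree $\alpha_cn+O(\sqrt{n\log n})$, while the problem is NP-hard at degree $\alpha_cn+n^{1/2+\varepsilon}$. From there up to linear $t$, the exponents of the approximation factors in (a) and (b) match.

**Theorem 3 (exact integration).** *For every $\varepsilon>0$, computing $I(q^M)$ exactly is #P-hard for quadratic $q$ and $2M\le n^\varepsilon$. It is also #W[1]-hard with parameter $M$. Both statements hold in $\mathcal P$, and for Motzkin–Straus forms in $\mathcal D$.*

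The tractable integrands can be exponentially far from log-concave. For instance, take $(\delta+(1-\delta)(s^2+(1-s)^2))^M$, where $s$ is the sum of half of the coordinates.

We write $I(f)$ as the volume of a body in $\mathbb R^{2n}$. For quadratic factors with entries in $[\delta,1]$, this body is convex up to the threshold (Section 3). In general, below the threshold it is a union of polynomially many convex bodies, up to a negligible set (Section 4). Above the threshold, mass can condense on a few coordinates, where we place a clique instance (Section 5).

## 2. Integrals as volumes

Write $S(v)=\sum v_i$. For a continuous $g=e^{nF}>0$ on $\Delta$, define
$$W(y)=S(y)\,e^{-F(y/S(y))},\qquad \Omega=\{y\in\mathbb R^n_{\ge0}:W(y)\le1\},$$
with $W(0)=0$. Integration along rays gives $\operatorname{vol}\Omega=I(g)/n!$. It also shows that if $Y$ is uniform in $\Omega$, then $Y/S(Y)$ has density proportional to $g$.

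For $z=(z_1,\dots,z_n)\in(\mathbb R^2)^n$, let $y(z)=(|z_1|^2,\dots,|z_n|^2)$. This map pushes Lebesgue measure forward to $\pi^n$ times Lebesgue measure. Hence $\widehat\Omega=\{z:y(z)\in\Omega\}$ satisfies
$$\operatorname{vol}\widehat\Omega=\frac{\pi^n}{n!}\,I(g).\tag{1}$$

We use the theorem of Dyer, Frieze and Kannan [7]. Given a weak membership oracle for a convex body, a ball inside it and a ball containing it, one can estimate its volume within $1\pm\xi$ and sample from it almost uniformly, in randomized polynomial time. As usual, samples are represented to polynomially many bits, and failure probabilities are reduced by repetition.

## 3. Quadratic factors: proof of Theorem 2(a)

The map $z\mapsto y(z)$ sends the unit sphere onto $\Delta$, so we may regard functions on $\Delta$ as functions on the sphere. Primes on such functions denote derivatives along a unit-speed great circle.

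The body $\widehat\Omega$ is the unit sublevel set of the $1$-homogeneous function equal to $u=e^{-F/2}$ on the sphere. This function is convex if it is convex on each plane through the origin, that is, if $u''+u\ge0$ on every great circle. Since $u''+u=u(1-F''/2+F'^2/4)$,
$$F''\le2\text{ on all great circles}\quad\Longrightarrow\quad\widehat\Omega\text{ is convex}.\tag{2}$$

**Lemma 4.** *If $q=x^TAx$ has entries in $[\delta,1]$, then $q''\le4(1-\delta)$ and $q'^2\le16(q-\delta)$.*

*Proof.* Consider the circle $z\cos s+w\sin s$ at $s=0$, with $z,w$ orthonormal. Put $x=y(z)$, $p=y(w)$ and $v_i=2\langle z_i,w_i\rangle$. Then $x,p\in\Delta$, and
$$x'=v,\qquad x''=2(p-x),\qquad S(v)=0,\qquad |v_i|\le2\sqrt{x_ip_i}.$$
For $a\in[\delta,1]^n$ and $\bar a=\langle a,x\rangle$, Cauchy–Schwarz gives
$$|\langle a,v\rangle|=\Big|\sum(a_i-\bar a)v_i\Big|\le2\Big(\sum x_i(a_i-\bar a)^2\Big)^{1/2}\le2\sqrt{(1-\bar a)(\bar a-\delta)}.\tag{3}$$
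The last step is a rearrangement of $\sum x_i(1-a_i)(a_i-\delta)\ge0$.

Let $d=Ax$. Since $q'=2\langle d,v\rangle$, the bound on $q'^2$ follows from (3) with $a=d$. Applying (3) to each row of $A$, and then the AM–GM inequality, gives
$$v^TAv\le4\sum_i\sqrt{p_i(1-d_i)\cdot x_i(d_i-\delta)}\le2(1-\langle d,p\rangle)+2(q-\delta).$$
Therefore $q''=2v^TAv+4\langle d,p\rangle-4q\le4(1-\delta)$. ∎

Define
$$h=\frac1M\sum_j\log\frac{q_j}{\delta},\qquad b=\frac1M\sum_j\Big(1-\frac\delta{q_j}\Big)\in[0,1),$$
so that $f=\delta^Me^{Mh}$. Lemma 4, the bounds $\delta\le q_j\le1$ and the inequality $\log s\le s-1$ give
$$h''\le\frac4{\alpha_c}(1-b),\qquad h'^2\le\frac{16b}\delta,\qquad 0\le h\le\frac b\delta.\tag{4}$$

If $t=0$, take $F=Mh/n$. Then $F''\le4M/(\alpha_cn)\le2$, and (1) and (2) give an FPRAS.

If $t>0$, put $\gamma=t/(\alpha_cn)$ and $\kappa=\delta/(1+4\alpha_c)$, and take
$$F=\frac{\alpha_c}2\phi(h),\qquad \phi(s)=(1+\gamma)s+\frac{\gamma^2}\kappa e^{-\kappa s/\gamma}.$$
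For $s\ge0$ we have $1\le\phi'(s)\le1+\kappa s$ and $0\le\phi''(s)\le\kappa$. By (4),
$$F''\le2\Big(1+\frac{\kappa b}\delta\Big)(1-b)+\frac{8\alpha_c\kappa b}\delta\le2-2b+\frac{2\kappa(1+4\alpha_c)}{\delta}\,b=2.$$
So $\widehat\Omega$ is convex. Its radial function $e^{F/2}$ is efficiently computable and has polynomially bounded logarithm. Thus $I(g)$ has an FPRAS, where $g=e^{nF}$.

Since $M=\alpha_cn(1+\gamma)/2$,
$$f\le\delta^Mg\le f\exp\Big(\frac{t^2}{2\kappa\alpha_cn}\Big).$$
This proves the first assertion. For the second, sample from the density proportional to $g$ and average $f/(\delta^Mg)$. This ratio lies in $[e^{-O(t^2/n)},1]$ and has mean $I(f)/(\delta^MI(g))$. So $e^{O(t^2/n)}\xi^{-2}$ samples suffice. ∎

## 4. The general algorithm

Theorem 1(a) follows from a criterion involving only first derivatives.

**Proposition 5.** *Fix $r\ge2$, $\alpha>0$, $\varepsilon>0$, and a positive $C^2$ function $\psi$ on $[0,1]$ that is piecewise polynomial with rational data. Let $q_1,\dots,q_M$ be forms of degree $r$ with entries in $[0,1]$, where $M\le\alpha n$. Put $g=\prod_j\psi(q_j)$. There is an FPRAS for $I(g)$ on inputs satisfying*
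$$D(\log g)(x)[e_i-x]\le(1-\varepsilon)n\qquad\text{for all }x\in\Delta\text{ and all }i.\tag{5}$$

The proof enumerates a bounded number of important directions and samples the others. This strategy is familiar from weak regularity [10] and from approximately low-rank Ising models [13]. The additional difficulty here is that a single coordinate can carry a constant fraction of the mass.

*Proof.* Use the notation of Section 2. Put $u=e^{-F}$, $x=y/S(y)$ and $\tilde v=v-S(v)x$. Differentiation gives
$$DW(y)[v]=S(v)u(x)+Du(x)[\tilde v],\qquad D^2W(y)[v,v]=\frac{D^2u(x)[\tilde v,\tilde v]}{S(y)}.\tag{6}$$
In particular, $\partial_iW=u(x)(1-DF(x)[e_i-x])$. Both $F$ and $DF(x)[e_i-x]$ are bounded by constants. So (5) gives a rational constant $c\in(0,1)$ with
$$c\le\partial_iW\le1/c,\qquad cS(y)\le W(y)\le S(y)/c.\tag{7}$$

Let $L$ be a sufficiently large integer constant, and set
$$K=L^{2r+1},\qquad\rho=L^{-2r-2},\qquad\tau=K\rho^2=L^{-2r-3},\qquad\eta=L^{-3r-4}.$$
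In this proof, the constants $C$ and those in $O(\cdot)$ do not depend on $L$, $n$ or $\xi$.

**Step 1: large coordinates carry little mass.** Define the convex set
$$U=\Big\{y\ge0:\sum_i(y_i-L/n)_+\le\eta^2\Big\}.$$
Let $Y$ be uniform in $\Omega$, and let $a\in\mathbb R^n_{\ge0}$. If $y\in\Omega$ and $y\ge a$ coordinatewise, then $W(y-a)\le1-cS(a)$ by (7). Homogeneity of $W$ gives
$$\Pr(Y\ge a)\le(1-cS(a))_+^n\le\prod_ie^{-cna_i}.$$

The function $\chi(s)=e^{c(s-L)_+/2}$ on $[0,\infty)$ is a positive mixture of indicators of half-lines $[a,\infty)$. Hence $\mathbb E\prod_i\chi(nY_i)$ is at most its value when the $nY_i$ are independent exponentials of rate $c$. That value is $(1+e^{-cL})^n$. For large $L$, Markov's inequality gives
$$\Pr(Y\notin U)\le\exp(ne^{-cL}-cn\eta^2/2)\le e^{-\nu n},\qquad\nu=c\eta^2/4.$$

If $\xi<e^{-\nu n}$, we simply average $g$ at uniform points of $\Delta$. Since $\max g/\min g\le e^{Cn}\le\xi^{-C/\nu}$, this takes polynomial time. So assume $\xi\ge e^{-\nu n}$. Using $\Pr(W(Y)\le s)=s^n$ for $0\le s\le1$, we get
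$$\Pr\big(Y\in U\text{ and }1/2\le W(Y)\le1-\xi/n\big)\ge1-3\xi.\tag{8}$$

**Step 2: a partition of the coordinates.** Let $T^j$ be the tensor of $q_j$. Define a seminorm $N$ and a rational positive semidefinite matrix $\Gamma$ by
$$N(v)^2=v^T\Gamma v=\frac12S(v)^2+\frac1{2Mn^{r-1}}\sum_{j=1}^M\sum_{J\in[n]^{r-1}}\Big(\sum_iT^j_{iJ}v_i\Big)^2.$$
Then $N(v)\le\|v\|_1$, and $\Gamma_{il}=\langle a_i,a_l\rangle$ for some vectors $a_i$ of length at most $1$.

Following Lovász and Szegedy [14], we cluster the indices using the pseudometric $d(i,l)=\|\Gamma(e_i-e_l)\|_2/\sqrt n$. Greedily choose a maximal set of centres at mutual distances greater than $\zeta=\eta^2/2$. Assign each index to a nearest centre. This gives $k$ classes, each of diameter at most $\eta^2$.

The number $k$ is bounded in terms of $\eta$ alone. To see this, let $\Sigma=\frac1n\sum_ia_ia_i^T$, which has trace at most $1$. Let $\Pi$ project onto its eigenspaces with eigenvalue greater than $\zeta^2/8$. Then
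$$d(i,l)^2=\langle a_i-a_l,\Sigma(a_i-a_l)\rangle\le|\Pi(a_i-a_l)|^2+\zeta^2/2.$$
So the centres give $\zeta/\sqrt2$-separated points in a unit ball of dimension at most $8/\zeta^2$.

Let $P$ be the orthogonal projection that averages coordinates within each class. Write $\|v\|_*=\sqrt n\|v\|_2\ge\|v\|_1$. The diameter bound gives $\|\Gamma(e_i-Pe_i)\|_2\le\eta^2\sqrt n$. Therefore
$$N(v-Pv)^2\le\|v\|_2\,\|\Gamma(v-Pv)\|_2\le\eta^2\|v\|_*^2.\tag{9}$$

**Step 3: derivatives are controlled by the class sums.** Call $v$ *spread* if $\|v\|_1=O(1)$ and $v=v^\flat+v^\sharp$ with $\|v^\flat\|_*=O(L)$ and $\|v^\sharp\|_1=O(\eta)$. Every $y\in U$ with $S(y)=O(1)$ is spread, with $y_i^\flat=\min(y_i,L/n)$.

We claim that if $y\in U$, $c/2\le S(y)\le1/c$, and $v$ is spread, then
$$|DW(y)[v]|+|D^2W(y)[v,v]|\le CL^r\big(N(Pv)+\eta\big).\tag{10}$$

First, (9) applied to $v^\flat$ gives $N(v)\le N(Pv)+CL\eta$. Now let $b_2,\dots,b_r$ be spread. The multilinear form $T^j$ is bounded by the product of the $\ell_1$ norms of its arguments. So replacing every $b_l$ by $b_l^\flat$ changes $T^j(v,b_2,\dots,b_r)$ by $O(\eta)$. By Cauchy–Schwarz,
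$$\frac1M\sum_j|T^j(v,b_2^\flat,\dots,b_r^\flat)|\le\sqrt2\,N(v)\prod_{l=2}^r\|b_l^\flat\|_*.$$
Together with $|S(v)|\le\sqrt2N(v)$, this gives
$$|S(v)|+\frac1M\sum_j|T^j(v,b_2,\dots,b_r)|\le CL^r\big(N(Pv)+\eta\big).\tag{11}$$
The same bound holds with $\tilde v=v-S(v)x$ as the first argument of $T^j$.

By the chain rule for $F=\frac1n\sum_j\log\psi(q_j)$, both $|Du[\tilde v]|$ and $|D^2u[\tilde v,\tilde v]|$ are at most
$$\frac CM\sum_j\Big(|T^j(\tilde v,x,\dots,x)|+|T^j(\tilde v,\tilde v,x,\dots,x)|\Big).$$
Here the squared first-derivative terms are absorbed because $\|\tilde v\|_1=O(1)$. Since $x$ and $\tilde v$ are spread, (6) and (11) prove (10).

For the same $y$, Jensen's inequality gives $Py\in U$. The segment from $y$ to $Py$ lies in $U$, and $S$ is constant on it. Its direction is spread and is annihilated by $P$. Integrating (10) along it gives
$$|W(y)-W(Py)|\le CL^r\eta\le\tau.\tag{12}$$

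**Step 4: a cover.** Put $h=\min(\eta^2,\xi/n)/k$. Let $\mathcal G$ be the set of vectors $\sigma\ge0$ that are constant on classes, have class sums in $h\mathbb Z$, and satisfy $W(\sigma)\le1+\tau$. By (7), $|\mathcal G|\le(1+2/(ch))^k$, which is polynomial in $n/\xi$.

Let $\sigma^+$ be the class-constant vector whose class sums exceed those of $\sigma$ by $h$. Define
$$V_\sigma(y)=W(y)+K\min\{N(Py-\sigma),\rho\}^2,$$
$$B_\sigma=\{z:\ y(z)\in U,\quad Py(z)\le\sigma^+,\quad V_\sigma(y(z))\le1\}\subseteq\widehat\Omega.$$

Suppose $y=y(z)$ satisfies the conditions in (8). Round the class sums of $Py$ down to multiples of $h$ to obtain $\sigma$. By (7) and (12), $W(\sigma)\le W(Py)\le1+\tau$, so $\sigma\in\mathcal G$. Also $KN(Py-\sigma)^2\le K(kh)^2\le\xi/n$, so $z\in B_\sigma$. Hence
$$(1-3\xi)\operatorname{vol}\widehat\Omega\le\operatorname{vol}\bigcup_{\sigma\in\mathcal G}B_\sigma\le\operatorname{vol}\widehat\Omega.\tag{13}$$

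**Step 5: each $B_\sigma$ is convex.** Take a segment with endpoints in $B_\sigma$. The conditions $y(z)\in U$, $Py(z)\le\sigma^+$ and $S(y(z))\le1/c$ are convex in $z$, so they hold on the whole segment.

Suppose the maximum of $V_\sigma(y(\cdot))$ on the segment exceeds $1$. It is then attained at an interior point $z$. Write $y=y(z)$. We have $W(y)>1-\tau$, so $S(y)\ge c/2$, and (12) gives $W(Py)\ge1-2\tau$. On the other hand, $W(\sigma^+)\le1+\tau+kh/c$. Since $Py\le\sigma^+$, the lower bound on the derivatives in (7) gives
$$c\,\|\sigma^+-Py\|_1\le W(\sigma^+)-W(Py)\le C\tau.$$
Thus $N(Py-\sigma)\le C\tau<\rho$. Near $y$ we therefore have $V_\sigma=W+KN(P\,\cdot-\sigma)^2$, and
$$\partial_iV_\sigma(y)\ge c-2K\rho=c-2/L.$$

Let $w$ be the unit direction of the segment, and put $v_i=2\langle z_i,w_i\rangle$. Then $\|v\|_1\le2\sqrt{S(y)}$, and
$$|v_i|\le2\sqrt{L/n}\,|w_i|+2\sqrt{(y_i-L/n)_+}\,|w_i|.$$
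Splitting $v$ accordingly gives $\|v^\flat\|_*\le2\sqrt L$ and $\|v^\sharp\|_1\le2\eta$. So $v$ is spread. By (10), the second derivative along the segment at $z$ is
$$\begin{aligned}
&2\sum_i\partial_iV_\sigma(y)|w_i|^2+D^2W(y)[v,v]+2KN(Pv)^2\\
&\qquad\ge2c-\frac4L-CL^r\eta-CL^rN(Pv)+2KN(Pv)^2\\
&\qquad\ge2c-\frac4L-CL^r\eta-\frac{C^2L^{2r}}{8K}.
\end{aligned}$$
This is positive for large $L$, which is impossible at an interior maximum. So $B_\sigma$ is convex.

**Step 6: the algorithm.** Each $B_\sigma$ lies between the balls of radii $\sqrt h$ and $c^{-1/2}$ about the origin. For $a>0$ and $y\ne0$, the inequality $W(y)\le a$ is equivalent to $S(y)^n\le a^ng(y/S(y))$. So membership in $\mathcal G$ and in $B_\sigma$ is decidable in polynomial time by rational arithmetic.

We estimate the volume of the union in the standard way [12, 5]. Order the bodies. Estimate each volume with relative error $\xi/|\mathcal G|$. By sampling, estimate the fraction of each body lying outside all earlier bodies, with additive error $\xi/|\mathcal G|$. The sum of the products estimates the volume of the union with relative error $O(\xi)$. Now (13) and (1) complete the proof. ∎

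### Proof of Theorem 1(a)

Choose rationals
$$\frac\alpha{1+\alpha}<\delta_1<\delta_2<\delta_3<\delta.$$
Let $\psi(s)=s$ for $s\ge\delta_2$. Continue $\psi$ to the left by setting $\psi'=0$ on $[0,\delta_1]$ and $\psi'=3a^2-2a^3$ on $[\delta_1,\delta_2]$, where $a=(s-\delta_1)/(\delta_2-\delta_1)$. Then $\psi$ is positive and $C^2$, with $0\le\psi'\le1$ and $s\le\psi(s)\le\max(s,\delta_2)$.

If $q$ has degree $d$ and entries in $[0,1]$, then on $\Delta$ we have $Dq[e_i-x]=\partial_iq-dq\le d(1-q)$. Hence $g=\prod_j\psi(q_j)$ satisfies
$$D(\log g)[e_i-x]\le\frac{1-\delta_1}{\delta_1}\deg f\le\frac{\alpha(1-\delta_1)}{\delta_1}\,n.$$
The coefficient of $n$ is less than $1$. Multiplying a factor by a power of $S(x)$ raises its degree to $r$, preserves its values on $\Delta$, and keeps its entries in $[0,1]$. So Proposition 5 gives an FPRAS for $I(g)$.

In $\mathcal P$ we have $g=f$, and we are done.

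In $\mathcal D$ we have $f=q^M$ and $0\le g-f\le\delta_2^M$. Every monomial of degree $d$ has mean at least $1/(n(n+1)\cdots(n+d-1))$. So $I(q)\ge\delta_3$ once $n$ exceeds a constant, and smaller instances can be integrated exactly. Jensen's inequality gives $I(f)\ge\delta_3^M$.

If $(\delta_2/\delta_3)^M\le\xi$, then $I(g)$ is within a factor $1+\xi$ of $I(f)$. Otherwise $M=O(\log(1/\xi))$. In that case, since $0\le f\le1$, it suffices to average $f$ at $O(\delta_3^{-M}\xi^{-2})$ uniform points, which is polynomially many. ∎

## 5. Hardness of approximation

As in [2], we use the Motzkin–Straus theorem. The new ingredient is a large set of auxiliary coordinates that pushes mass onto the clique instance as soon as the degree exceeds the threshold.

Fix a nonzero symmetric $b\times b$ matrix $B$ with entries in $[0,1]$, and a number $\mu\in[0,1)$. For a graph $H$ on $k$ vertices, define a form in $(s,y)\in\mathbb R^b\times\mathbb R^k$ by
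$$Q_H(s,y)=s^TBs+2S(s)S(y)+\mu S(y)^2+(1-\mu)q_H(y).$$
Replace each $s_i$ by a sum of $m+1$ new variables. This gives a form $p_H$ in $n=b(m+1)+k$ variables.

For an exponent $M$, put $a=2M/(bm)$. For $\lambda\in[0,1]$ and $(s,\theta)\in\Delta_{b+1}$, put
$$\Psi_\lambda(s,\theta)=\frac1b\sum_i\log s_i+\frac a2\log\big(s^TBs+2S(s)\theta+\lambda\theta^2\big).$$

**Lemma 6.** *Suppose $a$ lies between two positive constants. Suppose also that, for every $\lambda\in[0,1]$, every maximizer of $\Psi_\lambda$ has $\theta\ge\theta_0$. For graphs $H,H'$ on $k$ vertices, the quantity $|\log I(p_H^M)-\log I(p_{H'}^M)|$ is*

- *$O(k\log n)$ if $\omega(H)=\omega(H')$;*
- *at least $c_0m\theta_0^2/k^2-O(k\log n)$ otherwise, for a constant $c_0>0$.*

*Proof.* Under the uniform measure on $\Delta_n$, the vector $(s,y)\in\Delta_{b+k}$ has density proportional to $\prod s_i^m$. So, up to a factor independent of $H$, $I(p_H^M)$ is the mean over $\Delta_{b+k}$ of $R=Q_H^M\prod s_i^m$.

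The polynomial $R$ has nonnegative coefficients and is homogeneous of degree $E=bm+2M=O(n)$. Let $x^*$ maximize it on $\Delta_{b+k}$. On the simplex $(1-1/E)x^*+\Delta_{b+k}/E$ we have $R\ge(1-1/E)^ER(x^*)\ge R(x^*)/4$. This simplex has relative volume $E^{-(b+k-1)}$. Thus the logarithms of the mean and the maximum of $R$ differ by $O(k\log n)$.

By the Motzkin–Straus theorem,
$$\log\max R=bm\max\Psi_\lambda,\qquad\lambda=1-\frac{1-\mu}{\omega(H)}.$$
This proves the first claim.

Different clique numbers give values $\lambda<\lambda'$ with $\lambda'-\lambda\ge(1-\mu)/k^2$. Evaluate $\Psi_{\lambda'}$ at a maximizer of $\Psi_\lambda$. The argument of the last logarithm in $\Psi_\lambda$ is at most $1$, so
$$\max\Psi_{\lambda'}-\max\Psi_\lambda\ge\frac a2\log\big(1+(\lambda'-\lambda)\theta_0^2\big).$$
This proves the second claim. ∎

We will take $m=\Theta(k^{\lceil4/\varepsilon\rceil})$, with $k$ large, and show that
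$$m\theta_0^2\ge c_1n^\ell\tag{14}$$
for a constant $c_1>0$, where $\varepsilon<\ell\le1$. The gap in Lemma 6 is then at least a constant times $n^{\ell-\varepsilon/2}$. This dominates both $k\log n$ and $n^{\ell-\varepsilon}$.

Approximations within $\exp(n^{\ell-\varepsilon})$ therefore decide whether $\omega(H)=\omega(H')$. Letting $H'$ run through cliques padded with isolated vertices determines $\omega(H)$, which is NP-hard. It remains to choose the parameters so that (14) holds.

### Proof of Theorem 2(b), and of Theorem 1(b) for $\mathcal P$

Take $b=1$, $B=(\delta)$ and $\mu=\delta$. The entries of $p_H$ are then $\delta$ and $1$. Put
$$M=\Big\lfloor\tfrac12\big(\alpha_cm+\sqrt{\beta m^{1+\ell}}\big)\Big\rfloor.$$
Then $t^2/n\le\beta n^\ell$ and $a-\alpha_c=\Theta(m^{(\ell-1)/2})$. As a function of $\theta$,
$$\Psi_\lambda=\log(1-\theta)+\frac a2\log\big(\delta(1-\theta)^2+2\theta(1-\theta)+\lambda\theta^2\big).$$
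Its derivative at $0$ is $a/\alpha_c-1$, and its second derivative is uniformly bounded on $[0,1/2]$. So it is strictly increasing on $[0,\theta_0]$ for some $\theta_0=\Theta(m^{(\ell-1)/2})$ independent of $\lambda$.

This gives (14) and proves Theorem 2(b). Taking $\ell=1$ and $\beta=(\alpha-\alpha_c)^2$ proves Theorem 1(b) for $\mathcal P$. ∎

### Proof of Theorem 1(b) for Motzkin–Straus forms

Since $\alpha>\alpha_c$, we can choose $p$ with $\delta<p<\alpha/(1+\alpha)$. Let $J$ be the all-ones matrix. Fix a graph on $b$ vertices, with adjacency matrix $B$, such that:

- its density exceeds $\delta$;
- each row of $B$ has at least $(1-p)b/2$ zeros;
- $\displaystyle p+\frac{2\|B-pJ\|_{\rm op}}{b(1-p)}<\frac\alpha{1+\alpha}$.

For large $b$, the random graph $G(b,p)$ has these properties with high probability. Indeed, its degrees are $(p+o(1))b$, and $\mathbb E\operatorname{tr}(B-pJ)^4=O(b^3)$ gives $\|B-pJ\|_{\rm op}=o(b)$. The graph has constant size and is built into the reduction.

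Take $\mu=0$ and $M=\alpha bm/2$, with $m$ chosen so that $M$ is an integer. Then $a=\alpha$ and $2M\le\alpha n$. The form $p_H$ is the Motzkin–Straus form of a simple graph, whose density is at least $\delta$ for large $k$.

Suppose $(s,0)$ maximizes $\Psi_\lambda$, and put $Q=s^TBs$. All $s_i$ are positive, so the partial derivatives in the $s_i$ have a common value. Multiplying by $s_i$ and summing shows that this value is $1+\alpha$. The partial derivative in $\theta$ cannot exceed it. Thus
$$\frac1{bs_i}+\frac\alpha Q(Bs)_i=1+\alpha,\qquad\frac\alpha Q\le1+\alpha.\tag{15}$$
The equations give $s_j\ge1/(b(1+\alpha))$ for all $j$. Using both parts of (15),
$$\frac1{bs_i}\ge(1+\alpha)\big(1-(Bs)_i\big)=(1+\alpha)\sum_j(1-B_{ij})s_j\ge\frac{1-p}2.$$
Hence $\|s\|_2^2\le\max s_i\le2/(b(1-p))$, and
$$Q\le p+\|B-pJ\|_{\rm op}\|s\|_2^2<\frac\alpha{1+\alpha}.$$
This contradicts (15), so every maximizer has $\theta>0$.

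The function $e^{\Psi_\lambda(s,\theta)}$ is continuous on $[0,1]\times\Delta_{b+1}$ and does not depend on $k$ or $m$. The set of triples $(\lambda,s,\theta)$ for which $(s,\theta)$ maximizes $\Psi_\lambda$ is therefore compact. On it, $\theta$ is at least a constant $\theta_0>0$. This gives (14) with $\ell=1$. ∎

## 6. Exact integration: proof of Theorem 3

Let $m_j(G)$ be the number of matchings with $j$ edges in $G$. Computing it is #P-hard [17], and #W[1]-hard with parameter $j$ [6].

We recover it by continuing Dirichlet moments to a negative parameter, in the spirit of $\alpha$-permanents [18]. Matchings are extracted from powers of the edge polynomial, for other distributions, in [8]. The Dirichlet moment formula is classical; see [11].

Let $G$ have $k$ vertices, and write $q_G^M=\sum_ac_ax^a$. Form $G[l]$ by replacing each vertex with $l$ independent copies and each edge with a complete bipartite graph. This preserves density. With $(l)_j=l(l+1)\cdots(l+j-1)$, the Dirichlet moment formula gives
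$$(kl)_{2M}\,I\big(q_{G[l]}^M\big)=\sum_ac_a\prod_{i=1}^k(l)_{a_i}.$$
The right side is a polynomial in $l$ of degree at most $2M$.

Now $(-1)_0=1$, $(-1)_1=-1$, and $(-1)_j=0$ for $j\ge2$. So the value of this polynomial at $l=-1$ is the sum of the squarefree coefficients of $q_G^M$, which is $2^MM!\,m_M(G)$. We obtain it by interpolation from $2M+1$ consecutive integers $l\ge(2M)^{1/\varepsilon}$. Every query has polynomial size and satisfies $2M\le n^\varepsilon$.

For $\mathcal D$, let $H$ be any graph. Let $G$ be the disjoint union of $H$ and a clique $K_N$, with $N=O(|V(H)|)$ large enough that $G$ has density at least $\delta$. The triangular system
$$m_j(G)=\sum_{i\le j}m_i(H)\,m_{j-i}(K_N),\qquad j\le M,$$
recovers $m_M(H)$.

For $\mathcal P$, note that for any graph $G$ the form $q=\delta S^2+(1-\delta)q_G$ has entries in $\{\delta,1\}$. On $\Delta$ we have $q_G=(q-\delta)/(1-\delta)$. So the values $I(q^j)$ for $j\le M$ determine $I(q_G^M)$.

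No query has exponent greater than $M$, so these are also parameterized reductions. ∎

**Limitations.** The exponent of the running time in Theorem 1(a) depends on $r$, $\delta$ and $\alpha$, and is very large. The boundary case $\alpha=\alpha_c$ is settled here only for the products in Theorem 2.
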